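\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\X{\mathcal X}
\def\Y{\mathcal Y}
\def\N{\mathcal N}
\def\p{\partial}
\def\e{\epsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}

\begin{document}
\baselineskip 14pt

\title[Inverse scattering from a non-product end]{Inverse scattering from an asymptotically cylindrical end without product structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Riemannian manifolds whose ends are short-range perturbations of cylinders, and the scattering matrix of the open channels of one end. Isozaki, Kurylev and Lassas proved that this matrix determines the manifold if the observed end is exactly cylindrical. We show that the observed end may carry any known short-range metric. We then drop the assumption that this metric is known. For metrics of the form $(dy)^2+h(y,x,dx)$, it is enough to know the metric up to an error decaying faster than every exponential. In both cases the scattering matrix is needed only on a set of energies having positive measure in each half-line $(E,\infty)$.
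\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the recovery of a connected non-compact Riemannian manifold $(\Omega,G)$ of dimension $n\geq2$ from the waves reflected back into one of its ends. The setting is that of Isozaki, Kurylev and Lassas \cite{IKL10}. Thus
\begin{equation}\label{Omega}
\Omega=\mathcal K\cup\Omega_1\cup\cdots\cup\Omega_N,
\end{equation}
where $\mathcal K$ is relatively compact and $\Omega_i=M_i\times(0,\infty)$, with $(M_i,h_i)$ a compact connected Riemannian manifold. The coordinates $(x,y)$ on $\Omega_i$ are smooth up to $y=0$, and for some $\e_0>0$
\begin{equation}\label{SR}
\big|\p_{x,y}^\alpha\big(G-(dy)^2-h_i\big)\big|\leq C_\alpha(1+y)^{-1-\e_0}\quad\text{on }\Omega_i,\quad\forall\alpha.
\end{equation}
Either $\p\Omega=\emptyset$, or every $M_i$ has a boundary and $H=-\Delta_G$ carries the Neumann condition. The exceptional set $\mathcal E$ consists of the eigenvalues of $H$ and of the operators $-\Delta_{h_i}$. For $\lambda\in(0,\infty)\setminus\mathcal E$, let $\widehat S_{11}(\lambda)$ be the block of the scattering matrix belonging to $\Omega_1$; see \S3.3. It is a finite matrix, indexed by the modes which propagate at energy $\lambda$.

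We compare two such manifolds $(\Omega^{(r)},G^{(r)})$, $r=1,2$, whose first ends have the same limiting cross-section $(M,h)=(M_1,h_1)$. Both first ends are identified with $\Omega_1=M\times(0,\infty)$. The remaining ends, and their number, may differ. The hypothesis on the data is the following.

\medskip
\noindent(S) {\it We have $\widehat S^{(1)}_{11}(\lambda)=\widehat S^{(2)}_{11}(\lambda)$ on a measurable set $\Lambda\subset(0,\infty)\setminus(\mathcal E^{(1)}\cup\mathcal E^{(2)})$ such that $\Lambda\cap(E,\infty)$ has positive measure for every $E$.}
\medskip

Theorem 1.1 of \cite{IKL10} states that the manifolds are isometric if the matrices agree at all energies and $G^{(1)}=G^{(2)}=(dy)^2+h$ on $\Omega_1$. Our first result removes the product structure.

\begin{theorem}\label{ThA}
Let $\Omega^{(1)},\Omega^{(2)}$ satisfy \eqref{Omega}, \eqref{SR} and {\rm(S)}. If $G^{(1)}=G^{(2)}$ on $\Omega_1$, then $\Omega^{(1)}$ and $\Omega^{(2)}$ are isometric.
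\end{theorem}

In the second result the metrics are not assumed to agree anywhere.

\begin{theorem}\label{ThB}
Let $\Omega^{(1)},\Omega^{(2)}$ satisfy \eqref{Omega}, \eqref{SR}, {\rm(S)} and
\begin{equation}\label{close}
|G^{(1)}-G^{(2)}|\leq C_\tau e^{-\tau y}\quad\text{on }\Omega_1,\quad\forall\tau>0.
\end{equation}
Assume one of the following:
\begin{itemize}
\item[(i)] $G^{(r)}=(dy)^2+h^{(r)}(y,x,dx)$ on $\Omega_1$ for $r=1,2$;
\item[(ii)] $\p M=\emptyset$, and \eqref{SR} holds on $\Omega_1$ with $\e_0>2$.
\end{itemize}
Then $\Omega^{(1)}$ and $\Omega^{(2)}$ are isometric. In case {\rm(i)}, $h^{(1)}=h^{(2)}$.
\end{theorem}

For instance, $\widehat S_{11}$ determines a manifold without boundary among all those whose first end approaches the cylinder over $(M,h)$ at a Gaussian rate. Likewise an exact $b$-metric in the sense of \cite{Me93} is determined by $\widehat S_{11}$ and its Taylor series in $e^{-y}$ at the observed end. We do not know whether a single exponential rate would suffice in \eqref{close}. For Schr\"odinger operators it would not: on $M\times\R$, the potentials $0$ and $-2a^2\cosh^{-2}(ay)$ both give $\widehat S_{11}=0$, however large $a$ is.

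The difficulty in Theorem \ref{ThA} is that $\widehat S_{11}(\lambda)$ does not record the evanescent modes. In \cite{IKL10} they are recovered by continuing each entry analytically in $\lambda$, and the authors point out that this step needs the product structure. Under \eqref{SR} the integrals defining the entries diverge for non-real $\lambda$. We keep their idea of passing to exponentially growing solutions, but we continue the \emph{spaces} of solutions with a given growth. These vary holomorphically even for slowly decaying perturbations, and (S) says that a bilinear form on them has zero boundary values.

For Theorem \ref{ThB} we construct from these solutions a unitary operator intertwining the two Laplacians, and prove that it preserves supports in $y$. The second step rests on an energy inequality outside a light cone for a wave equation with a large negative, time-dependent mass term (Theorem \ref{ThExt}).

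The product assumption is retained in the survey \cite{IKL13}, and the recent work \cite{CDIP26} on slabs likewise requires the observed end to be flat. Isozaki and Lassas \cite{IL20} treat growing and shrinking ends, assuming the two observed ends isometric. Their \S0.4 states the analogue for cylindrical ends, but refers for it to \cite{IKL10}, where the end is a product. For asymptotically hyperbolic manifolds, S\'a Barreto \cite{SB05} recovers the metric with no knowledge of the end. There all transversal modes propagate at every energy. His scheme, a support theorem followed by the boundary control method of Belishev \cite{Be87}, is a model for \S5, as are the transformation operators of the one-dimensional theory \cite{Ma86}. Theorem \ref{ThExt} plays the part usually taken by Tataru's theorem \cite{Ta95}, and resembles in form the channel of energy estimates of \cite{DKM13}. From \cite{IKL10} we use the forward theory, recalled in \S3.3, and the reconstruction from boundary data, recalled in Theorem \ref{ThBC}.

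The paper is arranged as follows. In \S2 we prove two estimates on a single end. Exponentially growing solutions are studied in \S3. In \S4 we transfer (S) to these solutions and prove Theorem \ref{ThA}. Theorem \ref{ThB} is proved in \S5.

We put $G_0=(dy)^2+h$. The (Neumann) eigenvalues of $-\Delta_h$ are $0=\lambda_1<\lambda_2\leq\cdots$, with real orthonormal eigenfunctions $\varphi_l$. The coordinate $y$ of $\Omega_1$ is extended by $0$ to $\Omega$. We fix $\chi\in C^\infty(\R;[0,1])$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$, and also write $\chi$ for $\chi(y)$. The inner product and norm of $L^2(\Omega)$ are $(\,,)$ and $\|\cdot\|$, while $\la\,,\ra$ and the dot product are bilinear. Functions in $C_0^\infty(\Omega)$ need not vanish on $\p\Omega$.

\section{A-priori estimates on an end}

\subsection{Super-exponentially decaying solutions}
The first lemma is an application of Almgren's frequency function, cf.\ \cite{GL86}.

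\begin{lemma}\label{LemFreq}
Let $z<0$, and let $u\in H^1(\Omega_1)$ solve $(-\Delta_G-z)u=0$ in $\Omega_1$, with the Neumann condition on $\p M\times(0,\infty)$. If $e^{\tau y}u\in L^2(\Omega_1)$ for all $\tau$, then $u=0$.
\end{lemma}

\noindent{\bf Proof.}
We may take $u$ real. It is smooth up to $\p M\times(0,\infty)$. Write $\e(t)=(1+t)^{-1-\e_0}$.

If $\p M=\emptyset$, put $w=y$. Otherwise we correct $y$, as in \cite[Lemma 3.1]{IKL10}. Let $\rho$ be a defining function of $\p M$, let $\eta(x)$ be a cutoff equal to $1$ near $\p M$ and supported where $d\rho\neq0$, and put
$$
w=y-\eta\rho\,\frac{\nabla y\cdot\nabla\rho}{|\nabla\rho|^2}.
$$
Then $\nabla w$ is tangent to the boundary, and $w-y=O(\e(y))$ with all derivatives. Hence $|\nabla w|=1+O(\e)$ and $\nabla^2w=O(\e)$.

For large $t$ let $\Sigma_t=\{w=t\}$, and let $u_\nu$ be the derivative along $\nabla w/|\nabla w|$. With $e=|\nabla u|^2-zu^2$, put
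$$
I(t)=\int_{\Sigma_t}u^2|\nabla w|\,dS,\qquad J(t)=\int_{w>t}e\,dV=-\int_{\Sigma_t}uu_\nu\,dS.
$$
Suppose $u\neq0$. Then $J>0$ by unique continuation, and so $I>0$. Since $I=-\int_{w>t}{\rm div}(u^2\nabla w)\,dV$, the coarea formula gives
\begin{equation}\label{Iprime}
I'=-2J+O(\e)I.
\end{equation}
Let $Y=\nabla w/|\nabla w|^2$. The field $eY-2(Yu)\nabla u$ has no flux through $\p\Omega$. By the equation its divergence is $e\,{\rm div}\,Y-2\nabla Y(\nabla u,\nabla u)=O(\e)e$. Integration over $\{w>t\}$ and the Schwarz inequality yield
$$
-J'=\int_{\Sigma_t}\frac{e\,dS}{|\nabla w|}=2\int_{\Sigma_t}\frac{u_\nu^2\,dS}{|\nabla w|}+O(\e)J\geq\frac{2J^2}{I}-C\e J.
$$
Together with \eqref{Iprime} this gives $(\log(J/I))'\leq C\e$. As $\e$ is integrable, $J/I$ is bounded. Then \eqref{Iprime} implies $I(t)\geq ce^{-Ct}$ with $c>0$, contrary to the decay of $u$. \qed

\subsection{Energy outside a light cone}
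In this subsection $G=(dy)^2+h(y)$ on $\Omega_1$, and $s>0$ is fixed. Define $\gamma>0$ by $dV_{h(y)}=\gamma^2dV_h$, and put for $u\in H^1(M)$
$$
q_y(u)=\int_M\Big(|d_xu-u\,d_x\log\gamma|^2_{h(y)}+\big(c_0+\gamma^{-1}\p_y^2\gamma\big)|u|^2\Big)dV_h.
$$
If $v$ is smooth and satisfies the Neumann condition, and $u=\gamma v$, then for each $y$
\begin{equation}\label{slice}
\big(\gamma(-\Delta_G+c_0)v,g\big)_M=-(\p_y^2u,g)_M+q_y(u,g),\quad g\in H^1(M).
\end{equation}
Here $(\,,)_M$ is the inner product of $L^2(M;dV_h)$. By \eqref{SR}, for large $c_0>0$ the form $q_y$ is equivalent to $\|\cdot\|^2_{H^1(M)}$ uniformly in $y\geq s$, and for large $C_0$
$$
|(\p_yq_y)(u)|\leq C_0(1+y)^{-1-\e_0}q_y(u),\quad y\geq s.
$$
When two metrics are considered, we take the same $c_0$ and $C_0$ for both. Let
$$
m(t)=\exp\Big(-C_0\int_0^t(1+t')^{-1-\e_0}dt'\Big).
$$
This function decreases from $1$ to a limit $m_\infty>0$, and
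\begin{equation}\label{mono}
m'(t)q_y+m(t)\p_yq_y\leq0\quad\text{for }y\geq s+t.
\end{equation}
For $\mu>0$, define $\Theta=\Theta_\mu(t,\lambda)$, $t\geq0$, by
$$
\p_t^2\Theta+\Big(\lambda+c_0-\frac{\mu^2}{m(t)}\Big)\Theta=0,\qquad\Theta(0,\lambda)=1,\quad\p_t\Theta(0,\lambda)=0.
$$

\begin{lemma}\label{LemTheta}
(1) For a compact interval $I$ there is $C=C(I,\mu)$ such that $\|\Theta(t,\cdot)\|_{C^3(I)}\leq Ce^{Ct}$.\\
(2) If $\lambda\geq2\mu^2/m_\infty$, then $|\Theta(t,\lambda)|\leq\sqrt2$ for all $t\geq0$.\\
(3) If $v\in L^2(\Omega)$ vanishes on $\{y>s\}$, then $\Theta(t,H)v$ vanishes on $\{y>s+t\}$.
\end{lemma}

\noindent{\bf Proof.}
Gronwall's inequality for complex $\lambda$ and Cauchy's estimates give (1). In (2), the function $\omega(t)=\lambda+c_0-\mu^2/m(t)$ is decreasing and $\omega(t)\geq\omega(0)/2>0$. Since $(\p_t\Theta)^2+\omega\Theta^2$ has derivative $\omega'\Theta^2\leq0$, we get $\Theta^2\leq\omega(0)/\omega(t)\leq2$. Assertion (3) is the finite speed of propagation for $\p_t^2+H+c_0-\mu^2/m(t)$, because $|\nabla y|\leq1$. \qed

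\begin{theorem}\label{ThExt}
There is a constant $C$ such that, for all $v\in H^1(\Omega)$, $\mu>0$ and $t\geq0$,
$$
\|v\|^2_{L^2(y>s)}\leq\frac{C}{\mu^2}\|v\|^2_{H^1(\Omega)}+\|\Theta_\mu(t,H)v\|^2_{L^2(y>s+t)}.
$$
\end{theorem}

\noindent{\bf Proof.}
By Lemma \ref{LemTheta}, $\Theta(t,H)$ is bounded on $L^2(\Omega)$. We may therefore assume that $v$ has compact spectral support. Then $u=\gamma\,\Theta(t,H)v$ is smooth, and $u$, $\p_tu$ are continuous in $t$ with values in $H^1(\Omega_1)$. Put $u_+=(\p_t+\p_y)u$ and
$$
e_1=m(t)\|u_+\|_M^2,\qquad e_2=m(t)q_y(u)-\mu^2\|u\|_M^2.
$$
We compute
\begin{align*}
(\p_t-\p_y)e_1+(\p_t+\p_y)e_2&=m'\|u_+\|_M^2+(m'q_y+m\,\p_yq_y)(u)\\
&\quad+2m\re\Big[\big(\p_t^2u-\p_y^2u-\tfrac{\mu^2}{m}u,u_+\big)_M+q_y(u,u_+)\Big].
\end{align*}
The bracket vanishes by \eqref{slice}. By \eqref{mono} we thus have
$$
\p_t(e_1+e_2)\leq\p_y(e_1-e_2)\quad\text{for }y\geq s+t.
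$$
Integrate over $\{0<t'<t,\ s+t'<y<T\}$. The boundary term at $y=T$ is an integrable function of $T$, so it tends to $0$ along a sequence $T\to\infty$. On the line $y=s+t'$ the terms in $e_2$ cancel. We obtain
$$
\int_{s+t}^\infty(e_1+e_2)(t,y)\,dy+2\int_0^te_1(t',s+t')\,dt'\leq\int_s^\infty(e_1+e_2)(0,y)\,dy.
$$
The left side is at least $-\mu^2\|\Theta(t,H)v\|^2_{L^2(y>s+t)}$. The right side is at most $C\|v\|_{H^1}^2-\mu^2\|v\|^2_{L^2(y>s)}$. \qed

\section{Exponentially growing solutions}

In this section $\Omega$ is any manifold satisfying \eqref{Omega} and \eqref{SR}. The use of weights lying between the characteristic exponents goes back to \cite{AN63} and \cite{LM85}.

\subsection{Weighted spaces and a parametrix}
For $\tau\in\R$ let $\X_\tau=e^{\tau y}H^1(\Omega)$, and let $\Y_\tau$ be the dual of $\X_{-\tau}$. The weight acts only on $\Omega_1$. Both scales increase with $\tau$, and their intersections are denoted by $\X_{-\infty}$ and $\Y_{-\infty}$. We define $P(z):\X_\tau\to\Y_\tau$ by
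\begin{equation}\label{defP}
\la P(z)u,v\ra=\int_\Omega(\nabla u\cdot\nabla v-zuv)\,dV.
\end{equation}
This weak formulation includes the boundary condition. For $z\notin[0,\infty)$, the resolvent $R(z)=(H-z)^{-1}$ extends to the inverse of $P(z):\X_0\to\Y_0$. It satisfies $\la f,R(z)g\ra=\la g,R(z)f\ra$. For bounded $z$ its norm is $O(1/d(z))$, where $d(z)={\rm dist}(z,[0,\infty))$.

Let $\kappa_l(z)=\re\sqrt{\lambda_l-z}\geq0$. These functions are continuous on $\C$, non-decreasing in $l$, and tend to $\infty$ with $l$. Since $\p_\sigma\re\sqrt{\sigma-z}>0$ for $\sigma\geq0$ and $z\notin[0,\infty)$, we have
\begin{equation}\label{gap}
0<\kappa_j(z)<\kappa_{j+1}(z)\quad\text{if }\lambda_j<\lambda_{j+1},\ z\notin[0,\infty).
\end{equation}

\begin{lemma}\label{LemPar}
Let $z_0\in\C$ and $\tau>0$, with $\tau\neq\kappa_l(z_0)$ for all $l$. On a disc $D$ centered at $z_0$ there are bounded holomorphic families $K(z):\Y_\tau\to\X_\tau$ and $E(z):\Y_\tau\to\Y_0$ such that
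$$
P(z)K(z)=1-E(z).
$$
Moreover $K(z)f$ is supported in $\{y\geq2\}$, and $E(z)f$ vanishes on a fixed set $\{y>y_0\}$.
\end{lemma}

\noindent{\bf Proof.}
On $Z=M\times\R$, let $P^0(z)$ and $P^L(z)$ be the operators \eqref{defP} for the metrics $G_0$ and $G_0+\chi(y-L)(G-G_0)$, where $L>0$. We let them act from $e^{\tau y}H^1(Z)$ to $e^{\tau y}H^1(Z)'$.

Conjugation by $e^{\tau y}$, expansion in the $\varphi_l$ and the Fourier transform in $y$ turn $P^0(z_0)$ into multiplication by $\lambda_l-z_0-(\tau+i\eta)^2$, $\eta\in\R$. This never vanishes, so its modulus is at least $c(1+\eta^2+\lambda_l)$. Thus $P^0(z_0)$ is invertible. By \eqref{SR}, $\|P^L(z)-P^0(z)\|\to0$ as $L\to\infty$. For small $D$ and large $L$ we therefore have the holomorphic inverse
\begin{equation}\label{Neumann}
Q(z)=P^L(z)^{-1}=(P^0)^{-1}\sum_{k\geq0}\big((P^0-P^L)(P^0)^{-1}\big)^k.
\end{equation}
With $\theta=\chi(y-L-2)$, put $K=\theta Q\theta$ and $E=1-\theta^2-[P,\theta]Q\theta$. \qed

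\subsection{The spaces of growing solutions}
For $z\notin[0,\infty)$ we put
$$
\N_\tau(z)=\{\psi\in\X_\tau\,;\,P(z)\psi=0\},\qquad\N(z)=\bigcup_{\tau>0}\N_\tau(z).
$$
In the situation of Lemma \ref{LemPar}, $A(z)=K(z)+R(z)E(z)$ is a right inverse of $P(z):\X_\tau\to\Y_\tau$ for $z\in D\setminus[0,\infty)$. Hence
\begin{equation}\label{Pi}
\Pi(z)=1-A(z)P(z)
\end{equation}
is a holomorphic family of projections of $\X_\tau$ onto $\N_\tau(z)$.

\begin{lemma}\label{LemN}
Let $z\notin[0,\infty)$.\\
(1) If $0<\tau<\tau'$ and $[\tau,\tau']$ contains no $\kappa_l(z)$, then $\N_\tau(z)=\N_{\tau'}(z)$.\\
(2) If $g\in\Y_{-\infty}$ annihilates $\N(z)$, then $R(z)g\in\X_{-\infty}$. For each $\tau>0$,
$$
\|R(z)g\|_{\X_{-\tau}}\leq C\,d(z)^{-1}\|g\|_{\Y_{-\tau-1}},
$$
where $C$ is uniform for $z$ in a bounded set.
\end{lemma}

\noindent{\bf Proof.}
(1) By a shift of contour in $\eta$, the inverses of $P^0(z)$ for the weights $\tau$ and $\tau'$ agree on their common domain. For large $L$ the same holds for $Q(z)$, by \eqref{Neumann}. If $\psi\in\N_{\tau'}(z)$, then $\theta\psi=Q(z)[P,\theta]\psi$, and $[P,\theta]\psi$ has compact support. Hence $\psi\in\X_\tau$.

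(2) A bounded set is covered by finitely many discs of Lemma \ref{LemPar}, each with its own weight $\tau'\in(\tau,\tau+1)$. On such a disc, $A(z)f-R(z)f\in\N(z)$ for every $f\in\Y_0$. Therefore
$$
\la f,R(z)g\ra=\la g,R(z)f\ra=\la g,A(z)f\ra.
$$
So $R(z)g=A(z)^tg$, and the transpose $A(z)^t:\Y_{-\tau'}\to\X_{-\tau'}$ has norm $O(1/d(z))$. \qed

\subsection{Physical solutions}
On an end, $u\simeq v$ means that $T^{-1}\int_{0<y<T}|u-v|^2dV\to0$ as $T\to\infty$, with $y$ the coordinate of that end. Let $\lambda\in(0,\infty)\setminus\mathcal E$ and $k_l=\sqrt{\lambda-\lambda_l}$. We call a solution $\psi\in H^1_{loc}$ of $P(\lambda)\psi=0$ \emph{physical}, with coefficients $(a,b)$, if
\begin{equation}\label{asym}
\psi\simeq\sum_{\lambda_l<\lambda}k_l^{-1/2}\big(a_le^{-ik_ly}+b_le^{ik_ly}\big)\varphi_l\quad\text{on }\Omega_1
\end{equation}
and $\psi$ is outgoing on every other end. Here \emph{outgoing} means that the analogue of \eqref{asym} holds with $a=0$.

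We need the following facts from \cite[Lemmas 3.8, 3.9, 4.4, 4.9, 4.10]{IKL10}. The space $L^{2,\beta}$ is $L^2$ with the weight $(1+y)^\beta$ on every end, and $\beta>1/2$.

\smallskip
\noindent(F1) The set $\mathcal E$ is closed and countable. The operators $R(\lambda+i\e):L^{2,\beta}\to L^{2,-\beta}$ are uniformly bounded for $\e>0$ and $\lambda$ in a compact subset of $(0,\infty)\setminus\mathcal E$. They converge strongly as $\e\to0$.

\noindent(F2) For $f\in L^{2,\beta}$, $R(\lambda+i0)f$ is outgoing on every end.

\noindent(F3) For every $a$ there is a physical solution with coefficients $(a,\widehat S_{11}(\lambda)a)$.
\smallskip

If a solution satisfies \eqref{asym}, so does its gradient. Indeed, the right side solves the equation for $G_0$, and we can apply Caccioppoli's inequality to the difference on slabs of unit length, using \eqref{SR}. Now let $\psi,\psi'$ be solutions on $\Omega_1$ with coefficients $(a,b)$ and $(a',b')$, possibly for two different metrics satisfying \eqref{SR}. With $\zeta_T=1-\chi(y/T)$, substitution of \eqref{asym} gives
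\begin{equation}\label{Wr}
\lim_{T\to\infty}\int_{\Omega_1}(\psi'\nabla\psi-\psi\nabla\psi')\cdot\nabla\zeta_T\,dV=2i\,(a\cdot b'-b\cdot a').
\end{equation}
For two physical solutions on the same manifold, Green's formula says that the sum of these limits over all ends is zero. The other ends contribute nothing, so $a\cdot b'=b\cdot a'$. Combined with (F3), this shows that
\begin{equation}\label{sym}
\widehat S_{11}(\lambda)^t=\widehat S_{11}(\lambda),\quad\text{and}\quad b=\widehat S_{11}(\lambda)a\ \text{ for every physical solution.}
\end{equation}

\begin{lemma}\label{LemBV}
Let $z_0\in(\lambda_j,\lambda_{j+1})\setminus\mathcal E$ and $0<\tau<\kappa_{j+1}(z_0)$. One can choose $D$ and $K(z)$ in Lemma \ref{LemPar} so that the following holds for every $u\in C_0^\infty(\Omega)$. The restriction of $\Pi(z)u$ to $\Omega_1$ is bounded in $e^{\tau y}H^1(\Omega_1)$ for $z\in D$, $\im z>0$. For $\lambda\in D\cap\R$, the restriction of $\Pi(\lambda+i\e)u$ converges in this space, as $\e\downarrow0$, to that of a physical solution.
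\end{lemma}

\noindent{\bf Proof.}
Take $\overline D\cap\R\subset(\lambda_j,\lambda_{j+1})\setminus\mathcal E$. We have
$$
\Pi(z)u=u-K(z)P(z)u-R(z)g(z),\qquad g(z)=E(z)P(z)u.
$$
The first two terms and $g$ are holomorphic in $D$, and $g(z)$ is supported in a fixed compact set. The operator $R_*=R(-1)$ maps $H^1(\Omega)'$ to $H^1(\Omega)$, also with polynomial weights. Furthermore
$$
R(z)=R_*+(z+1)R(z)R_*=R_*+(z+1)R_*^2+(z+1)^2R_*R(z)R_*.
$$
The second expression and (F1) give the boundedness and the convergence. The first and (F2) show that $R(\lambda+i0)g(\lambda)$ is outgoing on every end.

It remains to prove that $Q(\lambda)f$ has an expansion \eqref{asym} when $f=\theta P(\lambda)u$. Fix $1/2<\beta<(1+\e_0)/2$. Let $W$ be the space of elements of $\la y\ra^{-\beta}H^1(Z)'$ supported in $\{y\geq0\}$, where $\la y\ra=(1+y^2)^{1/2}$. We describe $P^0(\lambda)^{-1}$ on $W$.

On the modes $l>j$ it agrees with the unweighted inverse, since $\tau<\kappa_l(\lambda)$ for small $D$. So this part maps into $H^1(Z)$. For $l\leq j$, write the $l$-th coefficient of the argument as $f^0+\p_yf^1$, with $f^0,f^1\in\la y\ra^{-\beta}L^2(\R)\subset L^1(\R)$. Its image is
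$$
-\int_{-\infty}^y\Big(\frac{\sin k_l(y-y')}{k_l}f^0(y')+\cos k_l(y-y')\,f^1(y')\Big)dy'.
$$
It follows that $P^0(\lambda)^{-1}$ is bounded from $W$ to $\la y\ra^\beta H^1(Z)$, and that every element of its range has an expansion \eqref{asym}. On the other hand, $P^0-P^L$ maps $\la y\ra^\beta H^1(Z)$ to $W$ with norm $O(L^{2\beta-1-\e_0})$. These bounds are uniform for $\lambda\in D\cap\R$. For large $L$, the series in \eqref{Neumann} applied to $f$ thus converges in $W$, and $Q(\lambda)f\in P^0(\lambda)^{-1}W$. \qed

\section{From scattering data to boundary data}

From now on $\Omega^{(1)},\Omega^{(2)}$ satisfy \eqref{Omega}, \eqref{SR}, \eqref{close} and (S). We write $H_r,P_r,R_r,\Pi_r$ and $\N^{(r)}$ for the objects attached to $\Omega^{(r)}$. Functions and functionals supported in $\{y\geq1\}$ are regarded as living on both manifolds.

\subsection{An orthogonality relation}
Let $B(z)=P_2(z)\chi-\chi P_1(z)$, that is,
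$$
\la B(z)u,v\ra=\la P_2(z)\chi u,v\ra-\la P_1(z)u,\chi v\ra.
$$
This is the integral over $\{y\geq1\}$ of a bilinear form in $(u,du)$ and $(v,dv)$. By \eqref{close} its coefficients decay faster than every exponential. Hence $B(z):\X_\tau(\Omega^{(1)})\to\Y_{-\tau}(\Omega^{(2)})$ is bounded for every $\tau$. It is affine in $z$.

\begin{theorem}\label{ThOrth}
For $z\notin[0,\infty)$ and $\psi_r\in\N^{(r)}(z)$, we have $\la B(z)\psi_1,\psi_2\ra=0$.
\end{theorem}

\noindent{\bf Proof.}
By (S) there are infinitely many $j$ for which $\Lambda\cap(\lambda_j,\lambda_{j+1})$ has positive measure. Fix one. By \eqref{gap} and Lemma \ref{LemN}\,(1), the space
$$
\mathcal V_r(z)=\N^{(r)}_\tau(z),\qquad\kappa_j(z)<\tau<\kappa_{j+1}(z),
$$
is well defined for every $z\notin[0,\infty)$. Since $\kappa_j(z)\to\infty$ with $j$, it suffices to prove the assertion on $\mathcal V_1(z)\times\mathcal V_2(z)$. Let $\mathcal U$ be the interior of the set of $z$ for which it holds there.

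Consider a disc $D$ as in Lemma \ref{LemPar}, for both manifolds, on which $\kappa_j(z)<\tau<\kappa_{j+1}(z)$. By \eqref{Pi} and density, the assertion at $z\in D\setminus[0,\infty)$ amounts to the vanishing at $z$ of the holomorphic functions
$$
\omega(z)=\la B(z)\Pi_1(z)u_1,\Pi_2(z)u_2\ra,\qquad u_r\in C_0^\infty(\Omega^{(r)}).
$$
Every point of $\C\setminus[0,\infty)$ is the center of such a disc. Hence $\mathcal U$ is closed in this connected set, and we need only show that $\mathcal U\neq\emptyset$.

Let $z_0\in\Lambda\cap(\lambda_j,\lambda_{j+1})$ be a density point of $\Lambda$. Then $\kappa_j(z_0)=0$, and we take $\tau$ and a small disc $D$ as in Lemma \ref{LemBV}. By that lemma, $\omega$ is bounded on the upper half of $D$. For $\lambda\in D\cap\R$ we have $\omega(\lambda+i0)=\la B(\lambda)\psi_1,\psi_2\ra$, where $\psi_r$ is a physical solution on $\Omega^{(r)}$. Let $(a^{(r)},b^{(r)})$ be its coefficients. Using $P_r(\lambda)\psi_r=0$, then \eqref{Wr} and \eqref{sym}, we find
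\begin{align*}
\omega(\lambda+i0)&=\lim_{T\to\infty}\big(\la P_2\chi\psi_1,\zeta_T\psi_2\ra-\la P_2\psi_2,\zeta_T\chi\psi_1\ra\big)\\
&=\lim_{T\to\infty}\int_{\Omega_1}(\psi_2\nabla\psi_1-\psi_1\nabla\psi_2)\cdot\nabla\zeta_T\,dV\\
&=2i\,a^{(1)}\cdot\big(\widehat S^{(2)}_{11}(\lambda)-\widehat S^{(1)}_{11}(\lambda)\big)a^{(2)}.
\end{align*}
So the boundary values of $\omega$ vanish on a set of positive measure. By the theorems of Fatou and of F.\ and M.\ Riesz, $\omega=0$ on the upper half of $D$. \qed

\begin{cor}\label{CorPair}
Let $z\notin[0,\infty)$ and $\psi_1\in\N^{(1)}(z)$. There is a unique $\psi_2\in\N^{(2)}(z)$ with $\psi_2-\chi\psi_1\in\X_0$. If $\psi_1\in\X_\tau$, then for every $\sigma>0$
$$
\|\psi_2-\chi\psi_1\|_{\X_{-\sigma}}\leq C_{\sigma,\tau}\,d(z)^{-1}\|\psi_1\|_{\X_\tau},
$$
uniformly for bounded $z$. The same holds with the manifolds interchanged.
\end{cor}

\noindent{\bf Proof.}
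Since $P_2\chi\psi_1=B\psi_1$, we must take $\psi_2=\chi\psi_1-R_2(z)B(z)\psi_1$. Now apply Theorem \ref{ThOrth} and Lemma \ref{LemN}\,(2). The hypotheses are symmetric in the two manifolds. \qed

\subsection{The Neumann-Dirichlet map}
In the rest of this section $G^{(1)}=G^{(2)}$ on $\Omega_1$.

\begin{lemma}\label{LemRes}
If $f\in\Y_0$ has compact support in $\{y>2\}$ and $z\notin[0,\infty)$, then $R_1(z)f=R_2(z)f$ on $\Omega_1$.
\end{lemma}

\noindent{\bf Proof.}
By analyticity we may assume $z<0$. Put $u_r=R_r(z)f$, so that $u_2-\chi u_1=-R_2(z)Bu_1$. Here $B=[P_1,\chi]$ has compact support in $\Omega_1$.

Let $\psi_2\in\N^{(2)}(z)$. By Corollary \ref{CorPair} and Lemma \ref{LemFreq}, there is $\psi_1\in\N^{(1)}(z)$ which equals $\psi_2$ on $\Omega_1$. Since $(1-\chi)u_1\in\X_{-\infty}$ and $(1-\chi)f=0$,
$$
\la Bu_1,\psi_2\ra=\la[P_1,\chi]u_1,\psi_1\ra=-\la P_1(1-\chi)u_1,\psi_1\ra=0.
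$$
Lemma \ref{LemN}\,(2) gives $u_2-\chi u_1\in\X_{-\infty}$, and Lemma \ref{LemFreq} applies to $u_2-u_1$. \qed

\medskip
As in \cite[\S5.2]{IKL10}, choose a compact hypersurface $\Gamma\subset\{y>3\}$ which divides $\Omega^{(r)}$ into an unbounded part $\Omega_{ext}\subset\{y>3\}$ and a manifold $\Omega^{(r)}_{int}$ with smooth boundary. For $z\notin[0,\infty)$, let $u\in H^1(\Omega^{(r)}_{int})$ solve $(-\Delta_{G^{(r)}}-z)u=0$ with Neumann data $g$ on $\Gamma$ and zero on the rest of the boundary. The Neumann-Dirichlet map sends $g$ to $u|_\Gamma$.

\begin{theorem}[{\cite[Lemma 5.6, Theorem 6.1, \S6.6]{IKL10}}]\label{ThBC}
If the two Neumann-Dirichlet maps agree for all $z\notin[0,\infty)$, then $\Omega^{(1)}_{int}$ and $\Omega^{(2)}_{int}$ are isometric, compatibly with the identification of $\Gamma$. Hence $\Omega^{(1)}$ and $\Omega^{(2)}$ are isometric.
\end{theorem}

This is the boundary control part of \cite{IKL10}. It concerns only $\Omega_{int}$, of which $\Omega_1\cap\Omega_{int}$ is a bounded piece, and it uses no product structure. When $\p\Omega=\emptyset$, one can alternatively conclude from Lemma \ref{LemRes} and \cite{HLOS18}.

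\subsection{Proof of Theorem \ref{ThA}}
Let $u$ solve the above problem in $\Omega^{(1)}_{int}$ with data $g$. Extend it to $u_1\in H^1(\Omega^{(1)})$ vanishing for large $y$. Then $f=P_1(z)u_1$ has compact support in $\overline{\Omega_{ext}}$. By Lemma \ref{LemRes}, $u_2=R_2(z)f$ equals $u_1$ on $\Omega_1$. Thus $u_2$ solves the problem in $\Omega^{(2)}_{int}$ with the same data $g$, and has the same trace on $\Gamma$. Theorem \ref{ThBC} completes the proof. \qed

\section{Reconstruction of the observed end}

In \S\S5.1--5.3 we assume, in addition, condition (i) of Theorem \ref{ThB}.

\subsection{Superpositions of growing solutions}
We produce $L^2$ functions from growing solutions by means of almost analytic extensions \cite{HS89}.

\begin{definition}
Let $D$ be a disc of radius less than $1$ with real center. A pair $(F,p)$ is \emph{admissible} if:
\begin{itemize}
\item[(a)] $F\in C_0^\infty(D)$ and $\bar\p F=O(|\im z|^2)$;
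\item[(b)] $p:D\to\X_\tau$ is holomorphic for some $\tau>0$, and $p(z)$ is supported in $\{y\geq2\}$;
\item[(c)] $P_1(z)p(z)$ is holomorphic with values in $\Y_0$.
\end{itemize}
\end{definition}

As $P_2p-P_1p=Bp$, this notion is symmetric in the two manifolds. For an admissible pair and $z\notin\R$, put
$$
\psi_r(z)=p(z)-R_r(z)P_r(z)p(z)\in\N^{(r)}(z).
$$
We have $\psi_2-\chi\psi_1\in\X_0$. By Corollary \ref{CorPair}, on the support of $F$,
\begin{equation}\label{psibounds}
\|\psi_r(z)\|_{\X_\tau}\leq\frac{C}{|\im z|},\qquad\|\psi_2(z)-\chi\psi_1(z)\|_{\X_{-\sigma}}\leq\frac{C_\sigma}{|\im z|^2},\quad\forall\sigma>0.
\end{equation}
With $d^2z$ the Lebesgue measure, we define
\begin{equation}\label{defw}
w_r[F,p]=\frac1\pi\int\bar\p F(z)\,R_r(z)P_r(z)p(z)\,d^2z=-\frac1\pi\int\bar\p F(z)\,\psi_r(z)\,d^2z.
\end{equation}
The two integrals agree because $p$ is holomorphic. The first shows that $w_r\in H^1(\Omega^{(r)})$.

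The next lemma is our counterpart of Blagovestchenskii's identity.

\begin{lemma}\label{LemIso}
Let $w_r=w_r[F,p]$ and $w_r'=w_r[F',p']$. Then $(w_1,w_1')=(w_2,w_2')$. Moreover
\begin{equation}\label{inter}
R_r(\pm i)\,w_r[F,p]=w_r[(z\mp i)^{-1}F,p].
\end{equation}
\end{lemma}

\noindent{\bf Proof.}
Let $\eta_T=1-\chi(y-T)$, $\psi_r=\psi_r(z)$ and $\psi_r'=\psi_r'(z')$. Green's formula gives
$$
(z-\overline{z'})\int_{\Omega^{(r)}}\eta_T\psi_r\overline{\psi_r'}\,dV=\int_{\Omega^{(r)}}\big(\overline{\psi_r'}\nabla\psi_r-\psi_r\nabla\overline{\psi_r'}\big)\cdot\nabla\eta_T\,dV.
$$
The last integrand is supported in $\{T+1\leq y\leq T+2\}$. By \eqref{close} and \eqref{psibounds},
$$
\Big|\int_{\Omega^{(1)}}\eta_T\psi_1\overline{\psi_1'}\,dV-\int_{\Omega^{(2)}}\eta_T\psi_2\overline{\psi_2'}\,dV\Big|\leq\frac{Ce^{-T}}{|z-\overline{z'}|\,|\im z|^2\,|\im z'|^2}.
$$
The function $|z-\overline{z'}|^{-1}$ is locally integrable on $\C^2$. Integrating against $\bar\p F(z)\overline{\bar\p F'(z')}$, we get $(\eta_Tw_1,w_1')-(\eta_Tw_2,w_2')=O(e^{-T})$. Now let $T\to\infty$. Formula \eqref{inter} follows from \eqref{defw} and $P_r(\pm i)\psi_r(z)=(z\mp i)\psi_r(z)$. \qed

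\subsection{A support theorem}
We say that $v_1\in L^2(\Omega^{(1)})$ and $v_2\in L^2(\Omega^{(2)})$ are \emph{matched} if $(w_1[F,p],v_1)=(w_2[F,p],v_2)$ for every admissible pair.

\begin{lemma}\label{LemDecay}
Let $I$ be a compact interval and $\tau>0$. There is $C$ such that, for all matched $v_1,v_2$ and all real $\phi\in C_0^\infty(I)$,
$$
\big\|e^{\tau y}\big(\phi(H_2)v_2-\phi(H_1)v_1\big)\big\|_{L^2(\Omega_1)}\leq C\|\phi\|_{C^3}\big(\|v_1\|+\|v_2\|\big).
$$
\end{lemma}

\noindent{\bf Proof.}
We use a partition of unity on $I$, and increase $\tau$ on each piece if necessary. We may then suppose that $\phi$ is supported in the middle half of $D\cap\R$, where $D$ is a small disc with real center on which Lemma \ref{LemPar} holds for $\Omega^{(1)}$ and $\tau$. With a fixed cutoff $\rho$ of small support, equal to $1$ near $0$, let
$$
F(z)=\rho(\im z)\sum_{k=0}^2\phi^{(k)}(\re z)\frac{(i\im z)^k}{k!}.
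$$
Then $|\bar\p F|\leq C\|\phi\|_{C^3}|\im z|^2$, and $\phi(H_r)=\pi^{-1}\int\bar\p F(z)R_r(z)\,d^2z$ by the Helffer-Sj\"ostrand formula.

Let $f\in L^2$ have compact support in $\{y>2\}$. We regard it on both manifolds as the functional $v\mapsto\int fv\,dV_{G_0}$. Put $p(z)=K(z)f$. Then
$$
P_1p=f-Ef,\qquad P_2p=f-Ef+BKf.
$$
So $(F,p)$ is admissible, and $\|P_rp-f\|_{\Y_0}\leq C\|e^{-\tau y}f\|$ for $r=1,2$. The first formula in \eqref{defw} and the symmetry of $R_r(z)$ give
$$
\Big|(w_r[F,p],v_r)-\int f\,\overline{\phi(H_r)v_r}\,dV_{G_0}\Big|\leq C\|\phi\|_{C^3}\|e^{-\tau y}f\|\,\|v_r\|.
$$
Subtracting and varying $f$, we obtain the estimate on $\{y>2\}$. On $\{0<y\leq2\}$ it is trivial. \qed

\begin{theorem}\label{ThSupp}
Let $v_1,v_2$ be matched, with $v_2\in H^1(\Omega^{(2)})$, and let $s>0$. If $v_1=0$ on $\{y>s\}$, then $v_2=0$ on $\{y>s\}$.
\end{theorem}

\noindent{\bf Proof.}
Fix $\mu>0$ and let $\Theta=\Theta_\mu$. For $b\geq2\mu^2/m_\infty$ take $\phi\in C_0^\infty(\R;[0,1])$ equal to $1$ on $[0,b]$. By Lemma \ref{LemTheta}\,(3),
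$$
\Theta(t,H_2)v_2=\Theta(t,H_2)v_2-\Theta(t,H_1)v_1\quad\text{on }\{y>s+t\}.
$$
Split $\Theta=\phi\Theta+(1-\phi)\Theta$ on the right. To the first part we apply Lemmas \ref{LemDecay} and \ref{LemTheta}\,(1), and to the second Lemma \ref{LemTheta}\,(2). For every $\tau$ we obtain
$$
\|\Theta(t,H_2)v_2\|_{L^2(y>s+t)}\leq C_{\tau,\phi,\mu}\,e^{(C_{\phi,\mu}-\tau)t}+C\sum_{r=1,2}\|1_{(b,\infty)}(H_r)v_r\|,
$$
where the last constant is independent of $b$ and $t$. Choose $\tau>C_{\phi,\mu}$, let $t\to\infty$, and then let $b\to\infty$. This shows that the left side tends to $0$ as $t\to\infty$. Theorem \ref{ThExt} now gives
$$
\|v_2\|^2_{L^2(y>s)}\leq C\mu^{-2}\|v_2\|^2_{H^1}.
$$
Since $\mu$ is arbitrary, the theorem follows. \qed

\subsection{The intertwining operator}

\begin{lemma}\label{LemU}
The assignment $w_1[F,p]\mapsto w_2[F,p]$ extends to a unitary operator $U:L^2(\Omega^{(1)})\to L^2(\Omega^{(2)})$. It satisfies $UH_1=H_2U$, and $Ug(y)=g(y)U$ for every bounded Borel function $g$. For every $v$, the functions $v$ and $Uv$ are matched.
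\end{lemma}

\noindent{\bf Proof.}
Let $\mathcal L_r$ be the closed span of the $w_r[F,p]$. By Lemma \ref{LemIso}, $\mathcal L_r$ reduces $H_r$, and $U:\mathcal L_1\to\mathcal L_2$ is a well-defined unitary operator intertwining $H_1$ and $H_2$.

Let $v\perp\mathcal L_2$ and $\phi\in C_0^\infty(\R)$. Then $0$ and $\phi(H_2)v$ are matched, so $\phi(H_2)v=0$ on $\Omega_1$ by Theorem \ref{ThSupp}. As $\phi$ is arbitrary, the function $V(\sigma,\cdot)=\cosh(\sigma\sqrt{H_2})\phi(H_2)v$ vanishes on $\R\times\Omega_1$. It solves the elliptic equation $(\p_\sigma^2+\Delta_{G^{(2)}})V=0$ on the connected manifold $\R\times\Omega^{(2)}$. Hence $V=0$, and therefore $v=0$. Thus $\mathcal L_2=L^2(\Omega^{(2)})$, and by symmetry $\mathcal L_1=L^2(\Omega^{(1)})$.

By unitarity, $v$ and $Uv$ are matched. Also $U$ is an isomorphism between the spaces $H^1(\Omega^{(r)})=D(H_r^{1/2})$. The $H^1$ functions vanishing on $\{y>s\}$ are dense in $L^2(y\leq s)$. By Theorem \ref{ThSupp}, applied in both directions, $U$ maps $L^2(y\leq s)$ onto $L^2(y\leq s)$ for each $s>0$. So $U$ intertwines the spectral projections of multiplication by $y$. \qed

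\begin{lemma}\label{LemEq}
We have $G^{(1)}=G^{(2)}$ on $\Omega_1$.
\end{lemma}

\noindent{\bf Proof.}
Let $\gamma_r$ be the function of \S2.2 for $G^{(r)}$. By Lemma \ref{LemU}, $\widetilde U=\gamma_2U\gamma_1^{-1}$ is a unitary operator on $L^2(\Omega_1;dV_{G_0})$ which commutes with functions of $y$. We show that $\widetilde U=1$.

Let $g\in C_0^\infty((0,\infty))$. Since $\nabla y$ is tangent to the boundary, $g(y)$ preserves $D(H_r)$. Hence $U[H_1,g]=[H_2,g]U$ on $D(H_1)$, and by density on $H^1(\Omega^{(1)})$. Now
$$
\gamma_r[H_r,g]\gamma_r^{-1}=-2g'\p_y-g''.
$$
Let $u\in H^1(\Omega_1)$ be supported in $M\times J$, with $J\subset(0,\infty)$ a compact interval. Taking $g'=1$ near $J$, we get $\widetilde U\p_yu=\p_y\widetilde Uu$.

Fix $a\in C^\infty(M)$. As $\widetilde U$ commutes with functions of $y$, there is $a^\sharp\in L^2_{loc}(\Omega_1)$ such that $\widetilde U(ga)=ga^\sharp$ for all $g\in C_0^\infty((0,\infty))$. As it commutes with $\p_y$, the function $a^\sharp$ does not depend on $y$.

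Take $g$ with $\int|g|^2dy=1$, and put $v_k=\gamma_1^{-1}g(y-k)a$. Then $Uv_k=\gamma_2^{-1}g(y-k)a^\sharp$, and both sequences are bounded in $H^1$. Let $\phi\in C_0^\infty(\R;[0,1])$ equal $1$ on $[0,b]$. Lemma \ref{LemDecay} and the spectral theorem give
$$
\|Uv_k-v_k\|_{L^2(y>k)}\leq C_\phi e^{-k}+Cb^{-1/2}.
$$
Since $\gamma_r\to1$ at infinity, the left side tends to $\|a^\sharp-a\|_M$ as $k\to\infty$. Letting $b\to\infty$ we obtain $a^\sharp=a$, so $\widetilde U=1$.

Thus $U$ acts on $L^2(\Omega_1)$ as multiplication by $\gamma_1/\gamma_2$. Comparing principal symbols in $UH_1=H_2U$ proves the lemma. \qed

\subsection{Normal coordinates at infinity}
Case (ii) is reduced to case (i) by following the geodesics which come from infinity.

\begin{lemma}\label{LemNF}
Assume condition {\rm(ii)} of Theorem \ref{ThB}. For large $y_0$ there are diffeomorphisms $\Phi_r$ of $M\times(y_0,\infty)$ onto neighborhoods of infinity in $\Omega_1$ such that $\Phi_r-{\rm id}=O(y^{1-\e_0})$ with all derivatives. The metrics $\Phi_r^*G^{(r)}$ satisfy {\rm(i)}, \eqref{close}, and \eqref{SR} with $\e_0-2$ in place of $\e_0$.
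\end{lemma}

\noindent{\bf Proof.}
In a chart of $M$ we look for a geodesic $t\mapsto\Phi(x,t)=(x,t)+\xi(t)$. The geodesic equation reads $\xi''=\mathcal F(x,t,\xi,\xi')$. The Christoffel symbols of $G_0$ with a lower index $y$ vanish. Hence $\mathcal F$ is the sum of a quadratic form in $\xi'$, with smooth bounded coefficients, and of terms which are $O(t^{-1-\e_0})$ with all derivatives.

For large $T$, the map $\xi\mapsto\int_t^\infty(t'-t)\mathcal F\,dt'$ preserves a ball of fixed radius in the norm
$$
\|\xi\|_T=\sup_{t\geq T}\big(t^{\e_0-1}|\xi(t)|+t^{\e_0}|\xi'(t)|\big),
$$
and has Lipschitz constant $O(T^{1-\e_0})$ there. Its fixed point is the only solution with $\|\xi\|_T<\infty$, so $\Phi$ does not depend on the chart. Differentiating the fixed point equation in $x$ and the geodesic equation in $t$, we find that all derivatives of $\xi$ are $O(t^{1-\e_0})$. In particular $\Phi$ is a diffeomorphism near infinity, and $\Phi^*G-G_0=O(t^{1-\e_0})$ with all derivatives.

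The speed $|\p_t\Phi|_G$ is constant in $t$ and tends to $1$, so it equals $1$. Then $G(\p_t\Phi,\p_x\Phi)$ is constant in $t$ by Gauss' lemma, and it tends to $0$. This gives (i).

By interpolation with \eqref{SR}, all derivatives of $G^{(1)}-G^{(2)}$ satisfy \eqref{close}. The contraction estimate then gives $\|\xi_1-\xi_2\|_T\leq C_\tau e^{-\tau T}$ for all $\tau$ and all large $T$. By interpolation again, the derivatives of $\xi_1-\xi_2$ decay in the same way. Hence \eqref{close} holds for the new metrics. \qed

\subsection{Proof of Theorem \ref{ThB}}
In case (i), Lemma \ref{LemEq} gives $h^{(1)}=h^{(2)}$, and Theorem \ref{ThA} applies.

In case (ii), we use the coordinates of Lemma \ref{LemNF}. The right side of \eqref{asym} is uniformly Lipschitz, and $\Phi_r-{\rm id}\to0$ in $C^1$ at infinity. So physical solutions have the same coefficients in the new coordinates, and $\widehat S^{(r)}_{11}$ is unchanged by \eqref{sym}. A translation of $y$, which makes the new end start at $y=0$, multiplies both matrices on either side by the same diagonal matrix. Thus (S) still holds, and we are in case (i). \qed

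\begin{thebibliography}{99}

\bibitem{AN63} S. Agmon and L. Nirenberg, \emph{Properties of solutions of ordinary differential equations in Banach space}, Comm. Pure Appl. Math. 16 (1963), 121--239.

\bibitem{Be87} M. I. Belishev, \emph{An approach to multidimensional inverse problems for the wave equation}, Dokl. Akad. Nauk SSSR 297 (1987), 524--527.

\bibitem{CDIP26} M. Cristofol, Y. Dermenjian, H. Isozaki and O. Poisson, \emph{Inverse scattering in an asymptotically flat multilayer domain}, arXiv:2606.26814.

\bibitem{DKM13} T. Duyckaerts, C. Kenig and F. Merle, \emph{Classification of radial solutions of the focusing, energy-critical wave equation}, Camb. J. Math. 1 (2013), 75--144.

\bibitem{GL86} N. Garofalo and F.-H. Lin, \emph{Monotonicity properties of variational integrals, $A_p$ weights and unique continuation}, Indiana Univ. Math. J. 35 (1986), 245--268.

\bibitem{HS89} B. Helffer and J. Sj\"ostrand, \emph{\'Equation de Schr\"odinger avec champ magn\'etique et \'equation de Harper}, Lecture Notes in Phys. 345, Springer, 1989, 118--197.

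\bibitem{HLOS18} T. Helin, M. Lassas, L. Oksanen and T. Saksala, \emph{Correlation based passive imaging with a white noise source}, J. Math. Pures Appl. 116 (2018), 132--160.

\bibitem{IKL10} H. Isozaki, Y. Kurylev and M. Lassas, \emph{Forward and inverse scattering on manifolds with asymptotically cylindrical ends}, J. Funct. Anal. 258 (2010), 2060--2118. Numbering as in arXiv:0905.1571.

\bibitem{IKL13} H. Isozaki, Y. Kurylev and M. Lassas, \emph{Recent progress of inverse scattering theory on non-compact manifolds}, arXiv:1308.1489.

\bibitem{IL20} H. Isozaki and M. Lassas, \emph{Inverse scattering on non-compact manifolds with general metric}, arXiv:2004.06431.

\bibitem{LM85} R. Lockhart and R. McOwen, \emph{Elliptic differential operators on noncompact manifolds}, Ann. Scuola Norm. Sup. Pisa 12 (1985), 409--447.

\bibitem{Ma86} V. A. Marchenko, \emph{Sturm-Liouville Operators and Applications}, Birkh\"auser, 1986.

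\bibitem{Me93} R. B. Melrose, \emph{The Atiyah-Patodi-Singer Index Theorem}, A K Peters, 1993.

\bibitem{SB05} A. S\'a Barreto, \emph{Radiation fields, scattering, and inverse scattering on asymptotically hyperbolic manifolds}, Duke Math. J. 129 (2005), 407--480.

\bibitem{Ta95} D. Tataru, \emph{Unique continuation for solutions to PDE's; between H\"ormander's theorem and Holmgren's theorem}, Comm. Partial Differential Equations 20 (1995), 855--884.

\end{thebibliography}

\end{document}
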